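# A short proof of the $N^{-2/3}$ norm convergence rate for quadratic polynomials of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fronk, Krüger and Nemish proved that the norm of a non-reducible Hermitian quadratic polynomial in independent Wigner matrices is within $N^{-2/3+\varepsilon}$ of its limit, with overwhelming probability. We give a short proof of the full theorem. We derive one scalar equation for the empirical Stieltjes transform, on the single line $\operatorname{Im}z=N^{-2/3}$ and only to the right of the largest eigenvalue. Both the upper and the lower bound follow directly from this equation. The proof uses no local law, cumulant expansion, stability operator or induction on scales.

## 1. The result

Let $X_1,\dots,X_l$ be independent Hermitian $N\times N$ random matrices, each with independent centred entries on and above the diagonal. Assume that
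$$
\mathbb E|X_a(i,j)|^2=N^{-1}\quad(i\ne j),\qquad \mathbb E|\sqrt N X_a(i,j)|^p\le C_p\quad\text{for all }i,j,p .
$$
Fix a Hermitian matrix $0\neq A\in\mathbb C^{l\times l}$, a vector $b\in\mathbb R^l$ and $c\in\mathbb R$, and put
$$
Q=q(X)=\sum_{a,a'}A_{aa'}X_aX_{a'}+\sum_a b_aX_a+c .
$$
As in [FKN], $q$ is *(shifted) reducible* if $q=\alpha YY^*-\beta$, where $\alpha,\beta\in\mathbb R$ and $Y=\sum_a v_aX_a-\xi$ with $v\in\mathbb C^l$, $\xi\in\mathbb C$. Otherwise it is *non-reducible*.

Let $\mu_1\le\dots\le\mu_l$ be the eigenvalues of $A$. Let $\nu_a$ be the eigenvalues of the real symmetric matrix $\widehat A=\frac12(A+A^{\mathsf T})$, and let $\beta_a$ be the coordinates of $b$ in a corresponding real orthonormal eigenbasis. The quadratic forms of $A$ and $\widehat A$ agree on $\mathbb R^l$, so $\mu_1\le\nu_a\le\mu_l$. On the interval $\mathcal I=\{t>0:2t\mu_l<1\}$ define
$$
\varphi(t)=c+\frac1t+\sum_a\frac{\mu_a}{1-t\mu_a}+\sum_a\beta_a^2\,\frac{t(1-t\nu_a)}{(1-2t\nu_a)^2},
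\qquad \tau(q)=\inf_{t\in\mathcal I}\varphi(t).
$$

**Theorem 1.** *Let $q$ be non-reducible. For all $\varepsilon,D>0$,*
$$
\mathbb P\big(|\lambda_{\max}(Q)-\tau(q)|\ge N^{-2/3+\varepsilon}\big)\le C_{\varepsilon,D}N^{-D}.
$$
*Moreover, $\tau_*=\max\{\tau(q),\tau(-q)\}$ is positive and*
$$
\mathbb P\big(\big|\|Q\|-\tau_*\big|\ge N^{-2/3+\varepsilon}\big)\le C_{\varepsilon,D}N^{-D}.
$$

The second assertion is the main theorem of Fronk, Krüger and Nemish [FKN]. Our hypotheses include theirs, and we do not need identically distributed entries.

### Previous work

Norm convergence for polynomials of any degree is due to Haagerup and Thorbjørnsen [HT] for GUE matrices, and to Anderson [A] for Wigner matrices. Their results identify $\tau_*$ with the norm of $q$ evaluated at free semicircular variables.

For Gaussian matrices, quantitative bounds were proved in [CGP], and an upper bound with error $\sqrt{\log N/N}$ in [CGV]. The recent comparison argument of [CY] gives a one-sided error $N^{-1/2}$ for linear GUE pencils with positive coefficients. The results of [EKN] and [GHW] on local laws and universality concern the bulk.

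To my knowledge, [FKN] contains the only previous proof of the two-sided rate $N^{-2/3+\varepsilon}$ for this class of polynomials. It has four stages:

- It proves square-root behaviour of the limiting density.
- It analyses the stability operator of a matrix Dyson equation.
- It proves isotropic and averaged local laws for two coupled resolvents by induction on scales. This stage adapts the cumulant expansion of [EKS] and the edge analysis of [AEKS].
- It deduces eigenvalue rigidity.

### What is new

The contribution of this paper is the proof. It rests on four simplifications.

1. **No comparison with the limiting Stieltjes transform.** We show that $g(z)=N^{-1}\operatorname{Tr}(z-Q)^{-1}$ satisfies $\varphi(g)\approx z$, and locate $\lambda_{\max}$ from this relation alone (Section 7). The limiting measure never appears.
2. **No bootstrap.** To the right of the spectrum, $g$ controls the trace norm of the resolvent. This gives the required a priori bounds in one step (Lemma 4).
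3. **Fluctuation averaging from first differences.** A dyadic martingale argument replaces the expansion of high moments (Lemma 3). At most two rows and columns are ever removed.
4. **One factorisation of $\varphi'$** shows that its zero is simple (Lemma 2).

Several ingredients are borrowed. The function $\varphi$, in the variable $m=-t$, and the non-degeneracy of its critical point were found in [FKN]. We derive both afresh. The formula for $\tau(q)$ is in the spirit of Lehner [L], and linearisation goes back to [HT]. The combination of Schur's formula with fluctuation averaging, and the detection of an eigenvalue through $|\operatorname{Im}g|\ge (N\operatorname{Im}z)^{-1}$, are standard in the theory of local laws; see [EYY]. Lemma 3 adapts an inequality from learning theory, due to Bousquet, Klochkov and Zhivotovskiy [BKZ] and building on Feldman and Vondrák [FV].

We do not reprove the other results of [FKN], such as the local law and eigenvector delocalisation.

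## 2. Conventions and three textbook facts

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms, all unnormalised. Constants may depend on $q$ and on the moment bounds, and $N$ is always large. Throughout,
$$
\delta=N^{-1/3},\qquad \eta=\delta^2=N^{-2/3},\qquad z=E+\mathrm i\eta\quad(E\in\mathbb R).
$$

An event has *overwhelming probability* if its complement has probability $O(N^{-D})$ for every $D$. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if for every $\varepsilon>0$ we have $\|\xi\|\le N^\varepsilon\zeta$ with overwhelming probability. The phrase "$\xi\prec\zeta$ on $\Omega$" means $\mathbf 1_\Omega\,\xi\prec\zeta$. These bounds are uniform in $E$ and in all indices, so union bounds over polynomially many of them are allowed.

The proof uses only the following three outside results. In the first two, $p\ge2$.

**(F1)** Martingale differences $d_i$ satisfy $\|\sum_i d_i\|_{L^p}\le C_p(\sum_i\|d_i\|_{L^p}^2)^{1/2}$. This is Burkholder's inequality [B] followed by Minkowski's inequality.

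**(F2)** Let $w$ have independent centred complex entries with variance one and uniformly bounded moments of each order. For deterministic $B$ we have $\|w^*Bw-\operatorname{Tr}B\|_{L^p}\le C_p\|B\|_2$ [BS, Lemma B.26].

**(F3)** A Hermitian $N\times N$ matrix whose entries on and above the diagonal are independent, centred and bounded by $1$ has norm at most $C\sqrt N$, except with exponentially small probability [T, §2.3].

Truncating the entries of $\sqrt NX_a$ at $N^\varepsilon$ changes none of them, with overwhelming probability, and changes their means by $O(N^{-D})$ for every $D$. Hence (F3) gives $\|X_a\|\prec1$.

## 3. The minimum of $\varphi$

Non-reducibility is used only through the following consequence:
$$
\operatorname{rank}A\ge2\qquad\text{or}\qquad b\notin\operatorname{ran}\widehat A. \tag{1}
$$
Indeed, suppose $A=\alpha vv^*$. Then $\widehat A\,\mathbb R^l$ is spanned by $\operatorname{Re}v$ and $\operatorname{Im}v$. If $b$ lies in this space, then $b=-2\alpha\operatorname{Re}(\bar\xi v)$ for some $\xi\in\mathbb C$. With $Y=\sum_av_aX_a-\xi$, the difference $q-\alpha YY^*$ is then constant.

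**Lemma 2.** *The infimum $\tau=\tau(q)$ is attained at a point $t_*\in\mathcal I$, and*
$$
\varphi(t)-\tau\le C\varphi'(t)^2\qquad(0<t\le t_*). \tag{2}
$$

*Proof.* We have
$$
\varphi'(t)=-\frac1{t^2}+\sum_a\frac{\mu_a^2}{(1-t\mu_a)^2}+\sum_a\frac{\beta_a^2}{(1-2t\nu_a)^3}. \tag{3}
$$
Put $\sigma=\max\{0,-\mu_1\}$ and
$$
h(t)=\frac1{t^2}-\frac{\sigma^2}{(1+\sigma t)^2}=\frac{1+2\sigma t}{t^2(1+\sigma t)^2}>0 .
$$
Then $\varphi'=h\cdot(U-1)$, where
$$
U(t)={\sum_a}'\mu_a^2\Big(\frac{1+\sigma t}{1-\mu_at}\Big)^2\frac{t^2}{1+2\sigma t}
+\sum_a\beta_a^2\Big(\frac{1+2\sigma t}{1-2\nu_at}\Big)^3\Big(\frac{t(1+\sigma t)}{(1+2\sigma t)^2}\Big)^2 .
$$
The prime means that $a=1$ is omitted if $\sigma>0$.

In each summand, the first fraction is positive and nondecreasing on $\mathcal I$, because $\mu_a,\nu_a\ge-\sigma$. The second fraction vanishes at $0$ and has positive derivative. This derivative is $2t(1+\sigma t)(1+2\sigma t)^{-2}$ in the first sum and $(1+2\sigma t)^{-3}$ in the second. By (1), some summand is nonzero. Hence $U(0+)=0$ and $U'>0$ on $\mathcal I$.

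Next we check that $U>1$ somewhere on $\mathcal I$.

- If $\mu_l>0$, let $t\uparrow1/(2\mu_l)$ in (3). The term containing $\mu_l$ cancels $-t^{-2}$ in the limit. The other terms are nonnegative, and by (1) one of them has a positive, possibly infinite, limit.
- If $\mu_l\le0$, then $\mathcal I=(0,\infty)$. By (1), either the primed sum has a nonzero term, or $\nu_a=0\neq\beta_a$ for some $a$. The corresponding term of $U$ tends to infinity as $t\to\infty$.

Thus $\varphi'$ has exactly one zero $t_*$ in $\mathcal I$. It is the minimum point of $\varphi$, and $\varphi''(t_*)=h(t_*)U'(t_*)>0$. The ratio $(\varphi-\tau)/(\varphi')^2$ is continuous on $(0,t_*)$, with limits $0$ and $1/(2\varphi''(t_*))$ at the endpoints. This proves (2). ∎

## 4. An averaging inequality

For $J\subset[N]=\{1,\dots,N\}$, let $\mathbb E_J$ integrate out all entries $X_a(i,j)$ with $i\in J$ or $j\in J$. Write $\mathbb E_i=\mathbb E_{\{i\}}$. These operators are contractions on $L^p$, and $\mathbb E_J\mathbb E_{J'}=\mathbb E_{J\cup J'}$.

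**Lemma 3.** *Let $p\geq2$, and let $\xi_1,\dots,\xi_N$ be complex functions of $X$ such that*
$$
\mathbb E_i\xi_i=0,\qquad\|\xi_i\|_{L^p}\le\alpha,\qquad\|\xi_i-\mathbb E_j\xi_i\|_{L^p}\le\gamma\quad(j\ne i).
$$
*Then $\|N^{-1}\sum_i\xi_i\|_{L^p}\le C_p(\alpha N^{-1/2}+\gamma\log N)$.*

*Proof.* Suppose that variables $d_i$, $i\in J$, satisfy $\mathbb E_id_i=0$, and $\mathbb E_jd_i=d_i$ for all $j\in J$ with $j>i$. They are martingale differences for the filtration with conditional expectations $\mathbb E_{\{j\in J:\,j>i\}}$. So (F1) gives
$$
\Big\|\sum_{i\in J}d_i\Big\|_{L^p}\le C_p|J|^{1/2}\max_i\|d_i\|_{L^p}. \tag{4}
$$
Applying this to the telescoping sum $1-\mathbb E_J=\sum_{j\in J}\mathbb E_{\{j'\in J:\,j'>j\}}(1-\mathbb E_j)$, we get
$$
\|(1-\mathbb E_J)\xi_i\|_{L^p}\le C_p|J|^{1/2}\gamma\qquad(i\notin J). \tag{5}
$$

Put $\Sigma_J=\sum_{i\in J}\mathbb E_{J\setminus\{i\}}\xi_i$. If $J$ is the disjoint union of $J_1$ and $J_2$, then
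$$
\Sigma_{J_1}+\Sigma_{J_2}-\Sigma_J=\sum_{i\in J_1}\mathbb E_{J_1\setminus\{i\}}(1-\mathbb E_{J_2})\xi_i+\sum_{i\in J_2}\mathbb E_{J_2\setminus\{i\}}(1-\mathbb E_{J_1})\xi_i .
$$
By (4) and (5), this has $L^p$ norm at most $2C_p^2(|J_1||J_2|)^{1/2}\gamma\le C_p^2|J|\gamma$.

Split $[N]$ repeatedly into nearly equal halves until only singletons remain. There are $\lceil\log_2N\rceil$ rounds, and $\Sigma_{\{i\}}=\xi_i$. Therefore
$$
\Big\|\sum_i\xi_i-\Sigma_{[N]}\Big\|_{L^p}\le C_p^2N\gamma\lceil\log_2N\rceil .
$$
Finally, $\|\Sigma_{[N]}\|_{L^p}\le C_pN^{1/2}\alpha$ by (4). ∎

## 5. The Dyson equation on one line

### Linearisation

Let $k=l+1$, and let $e_a$ be the standard basis of $\mathbb C^l$. With respect to $\mathbb C^k=\mathbb C\oplus\mathbb C^l$, set
$$
Z=\begin{pmatrix}z-c&0\\0&1\end{pmatrix},\qquad K_a=\begin{pmatrix}b_a&e_a^{\mathsf T}\\Ae_a&0\end{pmatrix},\qquad H=\sum_aK_a\otimes X_a .
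$$
We do not need $H$ to be Hermitian or $A$ to be invertible. Let $R=(z-Q)^{-1}$, and let $\mathbf X$ be the block column with entries $X_1,\dots,X_l$. Writing $A$ also for $A\otimes1$, direct multiplication gives
$$
G:=(Z\otimes1-H)^{-1}=\begin{pmatrix}R&R\mathbf X^*\\A\mathbf XR&1+A\mathbf XR\mathbf X^*\end{pmatrix}. \tag{6}
$$

For $j\in[N]$, let $\iota_j:\mathbb C^k\to\mathbb C^k\otimes\mathbb C^N$ be the $j$th coordinate embedding. A $kN\times kN$ matrix $B$ has $k\times k$ blocks $B_{ij}=\iota_i^*B\iota_j$ and partial trace $\langle B\rangle=N^{-1}\sum_jB_{jj}$. The singular value decomposition and Cauchy–Schwarz give
$$
\|\langle B\rangle\|\le N^{-1}\sum_j\|B_{jj}\|\le N^{-1}\|B\|_1. \tag{7}
$$
Define
$$
\Gamma(V)=\sum_aK_aVK_a,\qquad S=\langle G\rangle,\qquad P=Z-\Gamma(S).
$$
The goal of this section is the approximate Dyson equation $SP=1+O_\prec(\delta^2)$.

### Minors

For $T\subset[N]$ with $|T|\le2$, define $R^{(T)}$ and $G^{(T)}$ in the same way, after deleting the rows and columns in $T$ from every $X_a$. Pad these matrices with zeros to their original size. We abbreviate $T\cup\{j\}$ to $Tj$. Our control parameter is
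$$
\Phi^{(T)}=N^{-1}\|R^{(T)}\|_1+N^{-2/3}\|R^{(T)}\|_2,\qquad\Phi=\Phi^{(\emptyset)} .
$$
By (6) and $\|X_a\|\prec1$, we have $\|G^{(T)}\|\prec\eta^{-1}$. For the same reason, for each fixed $M$,
$$
\|G^{(T)}\|_1\prec N,\qquad\|G^{(T)}\|_2\prec N^{2/3}\qquad\text{on }\{\Phi^{(T)}\le M\}. \tag{8}
$$

Schur's complement formula states that
$$
G_{jj}^{-1}=Z-H_{jj}-\iota_j^*HG^{(j)}H\iota_j, \tag{9}
$$
$$
G-G^{(j)}=(\iota_j+G^{(j)}H\iota_j)\,G_{jj}\,(\iota_j^*+\iota_j^*HG^{(j)}). \tag{10}
$$
The same identities hold for minors. In particular, $G^{(T)}-G^{(Tj)}$ has rank at most $k$. So does its submatrix $R^{(T)}-R^{(Tj)}$, whose operator norm is at most $2/\eta$. Hence, deterministically,
$$
|\Phi^{(T)}-\Phi^{(Tj)}|\le2\eta\|R^{(T)}-R^{(Tj)}\|_1\le\min\big\{4k,\ 2\eta\|G^{(T)}-G^{(Tj)}\|_1\big\}. \tag{11}
$$

Suppose that $B$ does not depend on the $j$th rows and columns of the $X_a$, and that its own $j$th block row and column vanish. Put
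$$
\Delta_j(B)=\iota_j^*HBH\iota_j-\Gamma(\langle B\rangle).
$$
The entries of $\Delta_j(B)$ are centred sesquilinear forms in the independent variables $X_a(i,j)$, where $a\le l$ and $i\ne j$. Applying (F2) conditionally on the other entries gives
$$
\mathbb E_j\Delta_j(B)=0,\qquad\big(\mathbb E_j\|\Delta_j(B)\|^p\big)^{1/p}\le C_pN^{-1}\|B\|_2. \tag{12}
$$
In particular, $\Delta_j(B)\prec N^{-1}\|B\|_2$. The entries of $BH\iota_j$ and $\iota_j^*HB$ are linear forms in the same variables or their conjugates. So (F1), applied to each entry, gives
$$
\|BH\iota_j\|_2+\|\iota_j^*HB\|_2\prec N^{-1/2}\|B\|_2. \tag{13}
$$

Rewrite (9) as
$$
G_{jj}^{-1}=P-F_j,\qquad F_j=H_{jj}+\Delta_j(G^{(j)})+\Gamma(\langle G^{(j)}-G\rangle).
$$
Multiplying by $G_{jj}$ and averaging over $j$ gives the exact identity
$$
SP-1=\frac1N\sum_jG_{jj}F_j. \tag{14}
$$

**Lemma 4.** *Fix $M$. On $\{\Phi\le M\}$ we have*
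$$
F_j\prec\delta,\qquad P^{-1}\prec1,\qquad G_{jj}-P^{-1}\prec\delta,\qquad\|G-G^{(j)}\|_1\prec N^{1/3}.
$$
*Likewise, for $i\ne j$, we have $\|G^{(i)}-G^{(ij)}\|_1\prec N^{1/3}$ on $\{\Phi^{(i)}\le M\}$.*

*Proof.* The rank bound gives the crude estimate $\|G-G^{(j)}\|_1\prec\eta^{-1}=N^{2/3}$. By (7) and (8), it follows that $\langle G^{(j)}-G\rangle\prec\delta$ and $\|G^{(j)}\|_2\prec N^{2/3}$. Together with (12) and $H_{jj}\prec N^{-1/2}$, this gives $F_j\prec\delta$.

Again by (7) and (8), we have $\|S\|\le N^{-1}\sum_j\|G_{jj}\|\prec1$. Hence (14) gives $SP=1+O_\prec(\delta)$. Thus $P$ is invertible outside an event of probability $O(N^{-D})$, and $P^{-1}=(SP)^{-1}S\prec1$. It follows that
$$
G_{jj}=(P-F_j)^{-1}=P^{-1}+O_\prec(\delta).
$$
Now (10) and (13) improve the crude estimate to
$$
\|G-G^{(j)}\|_1\prec\big(1+N^{-1/2}\|G^{(j)}\|_2\big)^2\prec N^{1/3}.
$$

The same argument applies to $G^{(i)}$. The only change is that the sum in (14) has $N-1$ terms, so the $1$ on its left side becomes $1-N^{-1}$. ∎

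**Proposition 5.** *Fix $M$. On $\{\Phi\le M\}$ we have $SP-1\prec\delta^2$.*

*Proof.* By Lemma 4 and (14), on this event,
$$
SP-1=P^{-1}\frac1N\sum_iF_i+O_\prec(\delta^2).
$$
We have $N^{-1}\sum_iH_{ii}\prec N^{-1}$ by (F1), and $\langle G^{(i)}-G\rangle\prec\delta^2$ by Lemma 4 and (7). It remains to prove
$$
\frac1N\sum_i\Delta_i(G^{(i)})\prec\delta^2\qquad\text{on }\{\Phi\le M\}. \tag{15}
$$

Let $f:\mathbb R\to[0,1]$ be the $1$-Lipschitz function that equals $1$ on $(-\infty,M+4k]$ and $0$ on $[M+4k+1,\infty)$. Put
$$
B^{(T)}=f(\Phi^{(T)})\,G^{(T)},\qquad\xi_i=\Delta_i(B^{(i)}).
$$
By (11), $\xi_i=\Delta_i(G^{(i)})$ on $\{\Phi\le M\}$. We claim that, on the whole probability space,
$$
\|B^{(i)}\|_2\prec N^{2/3},\qquad\|B^{(i)}-B^{(ij)}\|_2\prec N^{1/3}\quad(j\ne i). \tag{16}
$$
The first bound follows from (8). For the second, if $\Phi^{(i)}>M+8k+1$, then both matrices vanish by (11). On the complementary event, (11), (8) and Lemma 4 give
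$$
\begin{aligned}
\|B^{(i)}-B^{(ij)}\|_2&\le\|G^{(i)}-G^{(ij)}\|_2+|\Phi^{(i)}-\Phi^{(ij)}|\,\|G^{(i)}\|_2\\
&\le\big(1+2\eta\|G^{(i)}\|_2\big)\|G^{(i)}-G^{(ij)}\|_1\prec N^{1/3}.
\end{aligned}
$$

By (6), every moment of $\|B^{(T)}\|_2$ is bounded by a power of $N$. By Cauchy–Schwarz on the exceptional events, the bounds (16) therefore also hold in every $L^p$, up to a factor $C_{p,\varepsilon}N^\varepsilon$.

The matrix $\Delta_i(B^{(ij)})$ does not depend on the $j$th rows and columns of the $X_a$. Hence
$$
\xi_i-\mathbb E_j\xi_i=(1-\mathbb E_j)\,\Delta_i(B^{(i)}-B^{(ij)}).
$$
By (12), Lemma 3 applies to each matrix entry of the $\xi_i$, with $\alpha=C_{p,\varepsilon}N^\varepsilon\delta$ and $\gamma=C_{p,\varepsilon}N^\varepsilon\delta^2$. Since $p$ and $\varepsilon$ are arbitrary, Markov's inequality gives (15). ∎

## 6. The scalar equation

Let $\lambda_j$ be the eigenvalues of $Q$, and let $\lambda$ be the largest. Write
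$$
g=\frac1N\operatorname{Tr}R=x(E)-\mathrm iy(E),\qquad
x(E)=\frac1N\sum_j\frac{E-\lambda_j}{|z-\lambda_j|^2},\qquad y(E)=\frac1N\sum_j\frac{\eta}{|z-\lambda_j|^2}.
$$
Fix $t_1\in\mathcal I$ with $t_1>t_*$. Call $E$ *admissible* if
$$
\lambda\le E\le\lambda+1/t_*,\qquad x(E)\le t_1,\qquad y(E)\le\delta .
$$

**Lemma 6.** *Let $\varepsilon>0$ and $\theta=N^\varepsilon\delta^2$. With overwhelming probability, every admissible $E$ satisfies $x(E)>0$ and*
$$
|\varphi(x(E))-E|\le\theta,\qquad y(E)\,|\varphi'(x(E))|\le\theta. \tag{17}
$$

*Proof.* **Step 1: a priori bounds.** Let $E$ be admissible. Since $E\ge\lambda_j$ for every $j$,
$$
\frac1{2\|Q\|+1/t_*+1}\le\frac1N\|R\|_1\le x+y,\qquad\|R\|_2^2=\frac{Ny}\eta\le N^{4/3}.
$$
Hence $\Phi\le t_1+2$. Also, $x>0$ with overwhelming probability, $1/x\prec1$, and $S\prec1$ by (6) and (7). These last statements use only $\|X_a\|\prec1$, so they hold simultaneously for all admissible $E$.

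On the event $\max_a\|X_a\|\le N^{1/4}$, all admissible $E$ lie in $[-N,N]$. On this interval, $\Phi$ and $SP$ are $N^C$-Lipschitz in $E$, by (6) and $\|R\|\le\eta^{-1}$. Apply Proposition 5 with $M=t_1+3$ at the points of a grid of spacing $N^{-C-1}$. A union bound gives
$$
SP=1+O_\prec(\delta^2)\quad\text{simultaneously for all admissible }E. \tag{18}
$$

**Step 2: elimination.** Write $\approx$ for equality up to $O_\prec(\delta^2)$. Since $0<\operatorname{Re}g\le t_1$, the matrices $(1-gA)^{-1}$ and $(1-2g\widehat A)^{-1}$ are bounded. We may multiply approximate identities by these matrices, by $1/g$ and by entries of $S$.

By (6) and cyclicity of the trace,
$$
S=\begin{pmatrix}g&u^{\mathsf T}\\Au&W\end{pmatrix},\qquad u_a=\frac1N\operatorname{Tr}(RX_a),
$$
for some $l\times l$ matrix $W$. Multiplying out $\sum_aK_aSK_a$ gives
$$
P=\begin{pmatrix}\omega&-(gb+Au)^{\mathsf T}\\-A(gb+A^{\mathsf T}u)&1-gA\end{pmatrix},\qquad
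\omega=z-c-g\|b\|^2-2b^{\mathsf T}\widehat Au-\operatorname{Tr}(AW).
$$
The upper right, lower right and upper left blocks of (18) read
$$
u^{\mathsf T}(1-gA)\approx g(gb+Au)^{\mathsf T}, \tag{19}
$$
$$
W(1-gA)\approx1+Au(gb+Au)^{\mathsf T}, \tag{20}
$$
$$
g\omega\approx1+u^{\mathsf T}A(gb+A^{\mathsf T}u). \tag{21}
$$
Transposing (19) gives $(1-2g\widehat A)u\approx g^2b$. We use this in the two forms
$$
u\approx g^2(1-2g\widehat A)^{-1}b,\qquad gb+A^{\mathsf T}u\approx g^{-1}(1-gA)u. \tag{22}
$$
Substituting (19) into (20), and the second relation of (22) into (21), yields
$$
W\approx(1-gA)^{-1}+g^{-1}Auu^{\mathsf T},\qquad
\omega\approx g^{-1}+g^{-2}u^{\mathsf T}\widehat Au-g^{-1}u^{\mathsf T}A^2u .
$$
Insert both into the definition of $\omega$. The terms containing $u^{\mathsf T}A^2u$ cancel, and
$$
z\approx c+g^{-1}+\operatorname{Tr}\big(A(1-gA)^{-1}\big)+g\|b\|^2+2b^{\mathsf T}\widehat Au+g^{-2}u^{\mathsf T}\widehat Au .
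$$
Now use the first relation of (22) and the identity
$$
g+\frac{2\nu g^2}{1-2g\nu}+\frac{\nu g^2}{(1-2g\nu)^2}=\frac{g(1-g\nu)}{(1-2g\nu)^2}.
$$
We obtain $z\approx\varphi(g)$, with $\varphi$ regarded as a rational function.

**Step 3: real and imaginary parts.** On the segment from $x$ to $x-\mathrm iy$ we have $|\varphi''|\le Cx^{-3}\prec1$. Since $y\le\delta$, Taylor's formula gives
$$
E+\mathrm i\delta^2\approx\varphi(x)-\mathrm iy\varphi'(x).
$$
Taking real and imaginary parts proves (17). ∎

## 7. Proof of Theorem 1

Fix $0<\varepsilon<1/10$, put $\kappa=N^{3\varepsilon}\delta^2$, and work on the event of Lemma 6. The rest of the argument is deterministic. We show that
$$
\tau-2\kappa<\lambda\le\tau+\kappa. \tag{23}
$$

Move $E$ down from $+\infty$ until $x$ reaches $t_*$ or $y$ reaches $\delta/9$. That is, let
$$
E_0=\max\{E\ge\lambda:\ x(E)\ge t_*\ \text{ or }\ y(E)\ge\delta/9\}.
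$$
This set is closed. It contains $\lambda$, because $y(\lambda)\ge(N\eta)^{-1}=\delta$. It lies in $[\lambda,\lambda+1/t_*]$, because $x(E)\le(E-\lambda)^{-1}$ and $y(E)\le\eta(E-\lambda)^{-2}$ for $E>\lambda$. By continuity,
$$
x(E_0)\le t_*,\qquad y(E_0)\le\delta/9,
$$
with equality in at least one of the two. In particular, $E_0$ is admissible.

**Upper bound.** If $x(E_0)=t_*$, then $\varphi'(x(E_0))=0$. If $y(E_0)=\delta/9$, then (17) gives $|\varphi'(x(E_0))|\le9\theta/\delta$. In both cases, (17) and (2) give
$$
\lambda\le E_0\le\varphi(x(E_0))+\theta\le\tau+C\theta^2/\delta^2+\theta\le\tau+\kappa .
$$

**Lower bound.** Since $\varphi\ge\tau$ on $\mathcal I$, (17) shows that
$$
\text{every admissible }E\text{ satisfies }E\ge\tau-\theta. \tag{24}
$$
Suppose that $\lambda\le\tau-2\kappa$, and put $E_1=\tau-\kappa$. We show that $E_1$ is admissible, which contradicts (24).

By (24) and the upper bound, $\lambda+\kappa\le E_1\le E_0\le E_1+2\kappa$. For $E\in[E_1,E_0]$ and every $j$, it follows that $E_0-\lambda_j\le3(E-\lambda_j)$. Hence
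$$
y(E)\le9\,y(E_0)\le\delta\qquad(E_1\le E\le E_0).
$$
On the same interval, $|x'(E)|\le N^{-1}\sum_j|z-\lambda_j|^{-2}=y(E)/\eta\le1/\delta$. Therefore
$$
x(E_1)\le t_*+2\kappa/\delta=t_*+2N^{3\varepsilon-1/3}\le t_1 .
$$
So $E_1$ is admissible, and (23) follows. As $\varepsilon$ can be arbitrarily small, this proves the first assertion of the theorem.

**The norm.** The polynomial $-q$ is also non-reducible, and $\|Q\|=\max\{\lambda_{\max}(Q),\lambda_{\max}(-Q)\}$. The bound for $\|Q\|$ follows by applying the first assertion to $q$ and to $-q$.

Finally, on $\mathcal I$ we have $\mu_a/(1-t\mu_a)\ge\mu_a$, and the last sum in $\varphi$ is nonnegative. Thus $\tau(q)=\varphi(t_*)>c+\operatorname{Tr}A$. Likewise $\tau(-q)>-c-\operatorname{Tr}A$. Hence $\tau(q)+\tau(-q)>0$, and so $\tau_*>0$. ∎

## References

[A] G. W. Anderson, *Convergence of the largest singular value of a polynomial in independent Wigner matrices*, Ann. Probab. 41 (2013).

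[AEKS] J. Alt, L. Erdős, T. Krüger, D. Schröder, *Correlated random matrices: band rigidity and edge universality*, Ann. Probab. 48 (2020).

[B] D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973).

[BKZ] O. Bousquet, Y. Klochkov, N. Zhivotovskiy, *Sharper bounds for uniformly stable algorithms*, COLT 2020; arXiv:1910.07833.

[BS] Z. Bai, J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.

[CGP] B. Collins, A. Guionnet, F. Parraud, *On the operator norm of non-commutative polynomials in deterministic matrices and iid GUE matrices*, Camb. J. Math. 10 (2022).

[CGV] C.-F. Chen, J. Garza-Vargas, R. van Handel, *A new approach to strong convergence II. The classical ensembles*, arXiv:2412.00593.

[CY] B. Collins, Y. Yamagishi, *A Sudakov–Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums*, arXiv:2606.21137.

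[EKN] L. Erdős, T. Krüger, Y. Nemish, *Local laws for polynomials of Wigner matrices*, J. Funct. Anal. 278 (2020).

[EKS] L. Erdős, T. Krüger, D. Schröder, *Random matrices with slow correlation decay*, Forum Math. Sigma 7 (2019).

[EYY] L. Erdős, H.-T. Yau, J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012).

[FKN] J. Fronk, T. Krüger, Y. Nemish, *Norm convergence rate for multivariate quadratic polynomials of Wigner matrices*, J. Funct. Anal. 287 (2024), 110647; arXiv:2308.16778.

[FV] V. Feldman, J. Vondrák, *High probability generalization bounds for uniformly stable algorithms with nearly optimal rate*, COLT 2019.

[GHW] A. Guionnet, J. Huang, X. Wang, *Bulk universality for polynomials of Wigner matrices*, arXiv:2612.10014.

[HT] U. Haagerup, S. Thorbjørnsen, *A new application of random matrices: $\mathrm{Ext}(C^\ast_{\mathrm{red}}(F_2))$ is not a group*, Ann. of Math. 162 (2005).

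[L] F. Lehner, *Computing norms of free operators with matrix coefficients*, Amer. J. Math. 121 (1999).

[T] T. Tao, *Topics in Random Matrix Theory*, Graduate Studies in Mathematics 132, AMS, 2012.
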